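\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\Tri}{\mathcal{T}_{\mathcal{M}}}
\newcommand{\Cli}{\mathsf{C}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\ev}{\mathrm{ev}}

\title{Cuts of decorated cliques and Koszulity}
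\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giraudo attached to each unitary magma $\M$ an operad $\NC\M$ of
noncrossing configurations of chords labeled by $\M$. For finite $\M$, he
obtained a quadratic presentation and a Poincar\'e-Birkhoff-Witt basis of
this operad, and deduced that it is Koszul. We give a short proof of these
results, valid for every $\M$. A treelike expression of a configuration
amounts to a dissection together with a factorization of the label of each
of its diagonals. Since these factorizations are independent of one
another, everything reduces to one lemma about unlabeled triangulations.
The proof needs no generating series, no critical pairs, and no
Poincar\'e-Birkhoff-Witt criterion.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Dissections of a convex polygon are dual to planar rooted trees. Under this
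duality, gluing two polygons becomes grafting, erasing a diagonal becomes
contracting an edge, and flipping a diagonal of a triangulation becomes a
rotation. These operations on trees underlie free operads, bar complexes,
and associativity, so that polygons are a natural setting for nonsymmetric
operads.

In~\cite{Gir17}, published as~\cite{Gir20,Gir23}, Giraudo labels the arcs
of polygons by the elements of a unitary magma $\M$ and obtains an operad
$\Cli\M$. His main result concerns the suboperad $\NC\M$ of noncrossing
configurations. When $\M$ is finite, $\NC\M$ is presented by triangles and
three families of quadratic relations, it has an explicit
Poincar\'e-Birkhoff-Witt (PBW) basis, and it is
Koszul~\cite[Theorems~4.2.8 and~4.2.9]{Gir17}. The proof given there goes
through ten intermediate statements. Configurations are decomposed into
trees of bubbles, which yields an algebraic equation for the Hilbert series.
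The normal forms of a rewrite rule are enumerated by a second series, and
confluence comes from comparing the two. Koszulity is then obtained from the
PBW criterion~\cite{Hof10,DK10}. The journal version~\cite{Gir23} also
relies on rewriting and on this criterion, and we know of no other proof.

Our aim is to prove the same results directly. Instead of counting all trees
and all configurations, we fix one configuration $\pp$ and describe the
trees that evaluate to it. Such a tree is a \emph{cut} of $\pp$: a
dissection compatible with $\pp$ in which each diagonal $d$ carries a
factorization $\pp(d) = a \star b$. Hence the magma acts on each diagonal
separately. What remains is a fact about unlabeled polygons: each dissection
has a canonical completion into a triangulation, obtained by filling its
areas with fans. Completing the solid diagonals of $\pp$ gives the
presentation and the PBW basis. Completing the cuts of $\pp$ breaks the bar
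complex into tensor products of surjective linear maps, which gives
Koszulity. As nothing is counted, $\M$ may be infinite.

The operads, the relations, and the rewrite rule are Giraudo's. He also uses
dual trees, he encodes configurations by combs in order to enumerate
them~\cite[Proposition~4.1.7]{Gir17}, and our termination argument is a
variant of his. Examining a set-operad one element at a time is the
principle of Vallette's poset method~\cite{Val07}. Filtering a bar complex
until its pieces become elementary is the idea of Priddy~\cite{Pri70} and
Hoffbeck~\cite{Hof10}; here a numerical weight on unlabeled triangulations
is enough. Grouping dissections by their completions is the usual shelling
decomposition of the simplicial associahedron (see~\cite{Lee89,ARW13}), and
the cuts of $\pp$ form an inflation, in the sense of~\cite{BWW05}, of the
star of a face of this complex. None of these results is assumed below.
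Beyond elementary homological algebra, we quote only the standard
formulation of Koszulity by the bar complex.

Section~\ref{sec:tools} contains the background and the lemma on
triangulations (Lemma~\ref{lem:fan}). In Section~\ref{sec:cuts}, we recall
the clique construction, check that it produces operads
(Theorem~\ref{thm:functor}), and identify treelike expressions with cuts
(Lemma~\ref{lem:cuts}). Section~\ref{sec:main} establishes the presentation
and the PBW basis (Theorem~\ref{thm:presentation}), and then Koszulity
(Theorem~\ref{thm:Koszul}). The dimensions of $\NC\M$ and of its Koszul dual
come as by-products (Proposition~\ref{prop:dimensions}).

\subsubsection*{General notations and conventions}
We work over a field $\K$ of characteristic zero, and $\Vect(X)$ is the
vector space with basis $X$. Operads are nonsymmetric, vanish in arity $0$,
and are spanned by their unit in arity $1$. Throughout, $\M$ is a
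\emph{unitary magma}, that is, a set with a product $\star$ having a
two-sided unit $\Unit$. It need be neither associative nor finite.

\section{Elementary definitions and tools} \label{sec:tools}
This section fixes the vocabulary on polygons and on operads, and proves the
one combinatorial fact that we shall need.

\subsection{Polygons and triangulations}

\subsubsection{Dissections and trees}
For $n \geq 2$, the \emph{polygon of arity $n$} is a convex polygon with
vertices $1, \dots, n + 1$ in clockwise order. Its \emph{arcs} are the pairs
$(x, y)$ with $x < y$. The arc $(i, i + 1)$ is the \emph{$i$th edge}, the
arc $(1, n + 1)$ is the \emph{base}, and the other arcs are
\emph{diagonals}. Two diagonals $(x, y)$ and $(x', y')$ \emph{cross} if
$x < x' < y < y'$ or $x' < x < y' < y$.

A \emph{dissection} is a set $D$ of pairwise noncrossing diagonals. It
divides the polygon into \emph{areas}. With its vertices read in increasing
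order, each area is again a polygon with edges and a base. Each $d \in D$ is
an edge of one area, the \emph{parent}, and the base of another, the
\emph{child}. This gives the classical bijection between dissections and
planar rooted trees with $n$ leaves whose internal nodes have at least two
children. Areas correspond to internal nodes, and the diagonals of $D$ to
\emph{internal edges}, those joining two internal nodes. Binary trees
correspond to \emph{triangulations}, which are the maximal dissections and
have $n - 2$ diagonals.

\subsubsection{Flips and fans}
Let $d$ be a diagonal of a triangulation $T$, and let $x < y < z < t$ be the
vertices of the quadrilateral formed by the two triangles adjacent to $d$.
We call $d$ \emph{left} if $d = (x, z)$ and \emph{right} if $d = (y, t)$.
Thus $d$ is left exactly when it leads to a left child in the dual tree. To
\emph{flip} a left diagonal $(x, z)$ is to replace it by $(y, t)$. This
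strictly increases the \emph{weight} of $T$, defined as the sum of the
smaller endpoints of its diagonals.

\begin{Lemma} \label{lem:fan}
Let $D$ be a dissection. Exactly one triangulation $\widehat{D}$ contains
$D$ and has all its left diagonals in $D$. Every other triangulation
containing $D$ has a strictly smaller weight.
\end{Lemma}
\begin{proof}
A triangulation $T \supseteq D$ is a choice of a triangulation of each area
of $D$, and whether a diagonal of $T \setminus D$ is left can be read in the
area containing it. Each area has exactly one triangulation without left
diagonals, because a binary tree whose left children are all leaves is a
right comb. This proves the first assertion. If $T \supseteq D$ differs from
$\widehat{D}$, it has a left diagonal outside $D$, whose flip gives a
heavier triangulation containing $D$. So the maximal weight is attained only
at~$\widehat{D}$.
\end{proof}

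Geometrically, $\widehat{D}$ fills each area of $D$ with the fan of
diagonals issued from its greatest vertex.

\subsection{Operads and Koszulity}

\subsubsection{Presentations and rewrite rules}
Let $G$ be a set of elements of arities at least $2$ of an operad $\Oca$. A
\emph{syntax tree} on $G$ is a planar rooted tree in which each internal
node with $k$ children is labeled by an element of $G$ of arity $k$. These
trees form a basis of the free operad $\Free(G)$, and composing the labels
defines a morphism $\ev : \Free(G) \to \Oca$. A tree $\tr$ is a
\emph{treelike expression} of $\ev(\tr)$. If $\ev$ is surjective and its
kernel is the ideal $\langle \Rel \rangle$ generated by a subspace $\Rel$,
then $(G, \Rel)$ is a \emph{presentation} of~$\Oca$.

A \emph{rewrite rule} is a set of pairs $\tr \to \tr'$ of syntax trees of
equal arities. It is an \emph{orientation} of $\Rel$ if the differences
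$\tr - \tr'$ span $\Rel$. A \emph{step} replaces, inside any tree, an
occurrence of some $\tr$ by $\tr'$, and a \emph{normal form} is a tree to
which no step applies. The rule is \emph{terminating} if every sequence of
steps is finite, and \emph{convergent} if moreover each tree leads to only
one normal form. As in~\cite{Gir17}, a \emph{PBW basis} is the basis formed
by the normal forms of a convergent orientation of a space of quadratic
relations.

\subsubsection{Bar complexes} \label{subsubsec:bar}
Let $\Oca$ be a binary quadratic operad and let $G$ be a homogeneous basis
of $\bigoplus_{n \geq 2} \Oca(n)$, closed under composition. For $n \geq 2$,
the \emph{bar complex} $B(n)$ has as a basis the syntax trees on $G$ with
$n$ leaves. We grade it by the number of internal edges, which is the usual
degree minus one. Each tree $\tr$ comes with an ordering $e_1, \dots, e_k$
of its internal edges, a reordering multiplies it by the sign of the
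permutation, and
\begin{equation}
    \partial \tr := \sum_{1 \leq j \leq k} (-1)^{j - 1} \, \tr / e_j,
\end{equation}
where $\tr / e_j$ is obtained by contracting $e_j$ and composing the labels
of its two ends. The operad $\Oca$ is \emph{Koszul} if, for all $n \geq 2$,
the homology of $B(n)$ is concentrated in degree $n - 2$. This is equivalent
to the acyclicity of its Koszul complex; see~\cite{GK94}
and~\cite[Sections~7.3 and~7.4]{LV12}.

\section{From decorated cliques to cuts} \label{sec:cuts}
We now recall Giraudo's operads and describe all the treelike expressions of
a noncrossing clique.

\subsection{Clique operads}
An \emph{$\M$-clique} $\pp$ of arity $n \geq 2$ assigns a label
$\pp(d) \in \M$ to each arc $d$ of the polygon of arity $n$. We write
$\pp_0$ for the label of the base and $\pp_i$ for that of the $i$th edge. In
arity $1$ there is a single clique. Its only arc is both its base and its
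edge, and is labeled by $\Unit$. An arc is \emph{solid} if its label is not
$\Unit$, and $\pp$ is \emph{noncrossing} if its set $S(\pp)$ of solid
diagonals is a dissection. The space spanned by all $\M$-cliques is
$\Cli\M$, and the subspace spanned by the noncrossing ones is~$\NC\M$.

Let $\pp$ and $\qq$ have arities $n$ and $k$, and let $1 \leq i \leq n$. To
form $\pp \circ_i \qq$, draw $\qq$ on the vertices $i, \dots, i + k$ and
$\pp$ on the vertices $1, \dots, i, i + k, \dots, n + k$. Their common arc
$(i, i + k)$ receives the label $\pp_i \star \qq_0$, and the arcs belonging
to neither receive $\Unit$. A morphism $\theta$ of unitary magmas gives a
linear map $\Cli\theta$, which applies $\theta$ to every label.

\begin{Theorem}[{\cite[Theorem~2.1.1 and Section~3.1.3]{Gir17}}]
\label{thm:functor}
These definitions make $\Cli$ a functor from unitary magmas to operads,
preserving injections and surjections. The space $\NC\M$ is a suboperad
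of~$\Cli\M$.
\end{Theorem}
\begin{proof}
The clique of arity $1$ is a unit because $\Unit$ is one. So the two
associativity axioms need only be checked on cliques of arities at least
$2$. The two sides of either axiom glue the same three polygons along the
same two arcs. These arcs are distinct, so each receives a product of just
two labels, the same on both sides. The map $\Cli\theta$ commutes with
gluing since $\theta$ preserves $\star$ and $\Unit$. As it acts arc by arc,
it is functorial in $\theta$, and it is injective or surjective when
$\theta$ is. Finally, in $\pp \circ_i \qq$, no arc coming from $\pp$ crosses
an arc coming from $\qq$, so that $\NC\M$ is closed under composition.
\end{proof}

The set of the $\M$-cliques of arity $2$, or \emph{triangles}, is denoted by
$\Tri$. We write a triangle $\pp$ as $[\pp_0; \pp_1, \pp_2]$.

\subsection{Treelike expressions and cuts}
The set of \emph{factorizations} of $x \in \M$ is
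\begin{equation}
    \Fac(x) := \left\{(a, b) \in \M^2 : a \star b = x\right\}.
\end{equation}
It is never empty, since it contains $(x, \Unit)$. A \emph{cut} of a
noncrossing clique $\pp$ of arity at least $2$ is a pair $(D, f)$, where $D$
is a set of diagonals such that $D \cup S(\pp)$ is a dissection, and $f$
assigns to each $d \in D$ an element of $\Fac(\pp(d))$.

\begin{Lemma} \label{lem:cuts}
Let $\pp$ be a noncrossing $\M$-clique of arity at least $2$. The treelike
expressions of $\pp$ on the noncrossing $\M$-cliques of arities at least $2$
are in bijection with the cuts $(D, f)$ of $\pp$, the dissection $D$ being
dual to the tree. Contracting an internal edge corresponds to deleting a
diagonal from $D$, along with its factorization.
\end{Lemma}
\begin{proof}
A syntax tree $\tr$ is a dissection $D$ with a noncrossing clique drawn on
each area. Each $d \in D$ thus bears two labels, $a$ from the parent area
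and $b$ from the child area; set $f(d) := (a, b)$. An arc crossing a
diagonal of $D$ bears no label, and any other arc outside $D$ bears exactly
one. By the definition of composition, $\ev(\tr)$ labels these three kinds
of arcs respectively by $a \star b$, by $\Unit$, and by their single label.
Hence $\ev(\tr) = \pp$ if and only if $(D, f)$ is a cut of $\pp$ and the
single labels are those of $\pp$. Each cut therefore comes from exactly one
tree: the cliques it prescribes on the areas are noncrossing because their
solid diagonals lie in $S(\pp)$. A contraction merges two areas, and changes
neither the evaluation nor the pairs on the other diagonals of~$D$.
\end{proof}

For instance, let $\M$ be $(\mathbb{Z}, +)$ and let $\pp$ have arity $4$ and
a single solid diagonal $(1, 4)$, labeled by $7$. The cut with the
factorization $(2, 5)$ on $(1, 4)$ and $(6, -6)$ on $(1, 3)$ is the tree
\begin{equation} \label{equ:example}
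    [\pp_0; 2, \pp_4] \circ_1
    \bigl([5; 6, \pp_3] \circ_1 [-6; \pp_1, \pp_2]\bigr).
\end{equation}

\section{Presentation and Koszulity} \label{sec:main}
Both theorems of this section are obtained by applying Lemma~\ref{lem:fan}
to the cuts of a fixed clique.

\subsection{Presentation}

\subsubsection{Relations and rewrite rule}
For $u = (u_0, u_1, u_2, u_3) \in \M^4$ and $a, b \in \M$, consider the
following trees of $\Free(\Tri)$:
\begin{equation}
    \Lt_u(a, b) := [u_0; a, u_3] \circ_1 [b; u_1, u_2],
    \qquad
    \Rt_u(a, b) := [u_0; u_1, a] \circ_2 [b; u_2, u_3].
\end{equation}
Each is a quadrilateral with base $u_0$ and edges $u_1$, $u_2$, $u_3$, cut
along one diagonal which carries $(a, b)$. This diagonal is left in $\Lt_u$
and right in $\Rt_u$. In this notation, Giraudo's space of relations $\Rel$
is spanned by
\begin{subequations}
\begin{align}
    \Lt_u(a, b) - \Lt_u(a', b'),
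        & \qquad a \star b = a' \star b' \ne \Unit, \label{equ:rel1} \\
    \Lt_u(a, b) - \Rt_u(a', b'),
        & \qquad a \star b = a' \star b' = \Unit, \label{equ:rel2} \\
    \Rt_u(a, b) - \Rt_u(a', b'),
        & \qquad a \star b = a' \star b' \ne \Unit, \label{equ:rel3}
\end{align}
\end{subequations}
and his rewrite rule is
\begin{subequations}
\begin{align}
    \Lt_u(a, b) & \to \Lt_u(a \star b, \Unit)
        && \text{if } b \ne \Unit, \label{equ:rew1} \\
    \Lt_u(a, b) & \to \Rt_u(\Unit, \Unit)
        && \text{if } a \star b = \Unit, \label{equ:rew2} \\
    \Rt_u(a, b) & \to \Rt_u(a \star b, \Unit)
        && \text{if } b \ne \Unit. \label{equ:rew3}
\end{align}
\end{subequations}
In each of these six lines, the two trees have the same evaluation.

\subsubsection{Normal forms}

\begin{Theorem} \label{thm:presentation}
For every unitary magma $\M$, the pair $(\Tri, \Rel)$ is a presentation of
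$\NC\M$. The rule $\to$ is a convergent orientation of $\Rel$, so that its
normal forms are a PBW basis of~$\NC\M$.
\end{Theorem}
\begin{proof}
Fix a noncrossing clique $\pp$ of arity $n \geq 2$. By Lemma~\ref{lem:cuts},
its treelike expressions on $\Tri$ are its cuts $(T, f)$ where $T$ is a
triangulation, necessarily containing $S(\pp)$. Rewriting preserves the
evaluation, and a step does one of two things to such a cut:
\begin{enumerate}
    \item[(A)] it replaces a factorization $(a, b)$ with $b \ne \Unit$ by
    $(a \star b, \Unit)$;
    \item[(B)] it flips a left diagonal outside $S(\pp)$ and puts
    $(\Unit, \Unit)$ on the new diagonal.
\end{enumerate}
Steps (B) increase the weight of $T$, which is bounded. Steps (A) preserve
$T$, and at most $n - 2$ of them can occur in a row. So the rule terminates.
By Lemma~\ref{lem:fan}, no step applies if and only if
\begin{equation} \label{equ:normal_form}
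    T = \widehat{S(\pp)}
    \qquad \text{and} \qquad
    f(d) = (\pp(d), \Unit) \text{ for all } d \in T.
\end{equation}
Thus each noncrossing clique is the evaluation of exactly one normal form
(this is trivial in arity $1$), and the rule is convergent.

Let $\Rel'$ be spanned by the differences of the two sides
of~\eqref{equ:rew1}--\eqref{equ:rew3}. The map $\ev$ vanishes on
$\langle \Rel' \rangle$, the normal forms span $\Free(\Tri)$ modulo
$\langle \Rel' \rangle$, and $\ev$ sends them bijectively onto a basis of
$\NC\M$. Hence $\ev$ is surjective with kernel $\langle \Rel' \rangle$. In
arity $3$ this kernel is $\Rel'$, so $\Rel \subseteq \Rel'$. Conversely,
each difference spanning $\Rel'$ is one of the
elements~\eqref{equ:rel1}--\eqref{equ:rel3} or, for~\eqref{equ:rew1}
and~\eqref{equ:rew3} with $a \star b = \Unit$, a difference of two
elements~\eqref{equ:rel2}. So $\Rel' = \Rel$.
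\end{proof}

For instance, the normal form of~\eqref{equ:example} has the triangulation
$\{(1, 4), (2, 4)\}$ and equals
\begin{equation}
    [\pp_0; 7, \pp_4] \circ_1
    \bigl([0; \pp_1, 0] \circ_2 [0; \pp_2, \pp_3]\bigr).
\end{equation}

Hoffbeck's definition of a PBW basis also asks for an order on trees,
compatible with grafting, for which rewriting is monotone. To get one,
compare first the numbers of nodes labeled by a triangle with a solid base,
and break ties by the lexicographic order of~\cite[Section~3]{Hof10}, which
starts by comparing the depths of the first leaves. Each
of~\eqref{equ:rew1}--\eqref{equ:rew3} is then decreasing. A reader willing
to use the PBW criterion, as in~\cite{Gir17}, has therefore already obtained
Koszulity. The next proof shows that the criterion is not needed.

\subsection{Koszulity}

\begin{Theorem} \label{thm:Koszul}
For every unitary magma $\M$, the operad $\NC\M$ is Koszul.
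\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:presentation}, $\NC\M$ is binary and quadratic. Let
$n \geq 2$. By Lemma~\ref{lem:cuts}, its bar complex $B(n)$ is the direct
sum, over the noncrossing cliques $\pp$ of arity $n$, of complexes $B_\pp$
having as a basis the cuts $(D, f)$ of $\pp$. The degree is $\# D$ and the
differential deletes the diagonals of $D$ one at a time. Fix $\pp$, set
$S := S(\pp)$, and call the triangulation $\widehat{D \cup S}$ the
\emph{type} of~$(D, f)$.

If $(D, f)$ has type $T$ and $D' \subseteq D$, then $T$ contains
$D' \cup S$. By Lemma~\ref{lem:fan}, a deletion therefore either preserves
the type or strictly increases its weight. So the cuts whose type has weight
at least $w$ span a subcomplex $F_w$. These subcomplexes form a finite
filtration of $B_\pp$, and $F_w / F_{w + 1}$ is a direct sum of complexes
$C_T$ indexed by the triangulations $T \supseteq S$ of weight $w$. Here
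$C_T$ is spanned by the cuts of type $T$, and its differential retains only
the deletions that preserve the type.

Let $L$ be the set of the left diagonals of $T$ outside $S$. By the
definition of $\widehat{D \cup S}$, a cut $(D, f)$ has type $T$ if and only
if $L \subseteq D \subseteq T$. Such a cut thus consists of independent
choices: a factorization of $\pp(d)$ for each $d \in L$, and either a
factorization of $\pp(d)$ or nothing for each $d \in T \setminus L$. Only
the diagonals of $T \setminus L$ can be deleted. Once the diagonals of $T$
are ordered, this gives an isomorphism of complexes, signs included,
\begin{equation} \label{equ:tensor}
    C_T \simeq \bigotimes_{d \in T} C_d,
    \qquad
    C_d :=
    \begin{cases}
        \Vect(\Fac(\pp(d))) \longrightarrow 0 & \text{if } d \in L, \\
        \Vect(\Fac(\pp(d))) \longrightarrow \K & \text{otherwise},
    \end{cases}
\end{equation}
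where $C_d$ lies in degrees $1$ and $0$, and the second arrow sends every
factorization to $1$.

Both arrows are surjective, since $\Fac(\pp(d))$ is not empty. Each of the
$n - 2$ factors $C_d$ thus has homology only in degree $1$, and by the
K\"unneth formula $C_T$ has homology only in degree $n - 2$. The long exact
sequences of the pairs $(F_w, F_{w + 1})$ give the same conclusion for
$B_\pp$, and hence for~$B(n)$.
\end{proof}

\subsection{Dimensions}
Enumeration was not used above, but it can be read off from the two proofs.
Let $\ell(T)$ and $r(T)$ be the numbers of left and right diagonals of a
triangulation~$T$.

\begin{Proposition} \label{prop:dimensions}
Let $\M$ be a finite unitary magma with $m$ elements. For $n \geq 2$, with
$T$ running over the triangulations of the polygon of arity $n$,
\begin{subequations}
\begin{align}
    \dim \NC\M(n)
        & = m^{n + 1} \sum_T (m - 1)^{\ell(T)} \, m^{r(T)}, \\
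    \dim \NC\M^!(n)
        & = m^{n + 1} \sum_T (m^2 - m + 1)^{\ell(T)} \, (m^2 - m)^{r(T)}.
\end{align}
\end{subequations}
\end{Proposition}
\begin{proof}
A clique $\pp$ with $S(\pp) \subseteq T$ is an arbitrary labeling of the
base, the $n$ edges, and the diagonals of $T$. It satisfies
$\widehat{S(\pp)} = T$ exactly when the left diagonals of $T$ are solid,
whence the first formula. The dimension of the Koszul dual in arity $n$ is
that of $H_{n - 2}(B(n))$~\cite[Section~7.3]{LV12}. By the previous proof,
this is the sum of $\prod_{d \in T} \dim H_1(C_d)$ over all $T$ and all
$\pp$ with $S(\pp) \subseteq T$. Now $\dim H_1(C_d)$ is
$\# \Fac(\pp(d)) - 1$, plus one if $d$ is left and $\pp(d) = \Unit$. Summing
over the label of $d$ and using $\sum_{x \in \M} \# \Fac(x) = m^2$ gives the
second formula.
\end{proof}

Since the triangulations with a given value of $\ell$ are counted by a
Narayana number, this recovers Propositions~4.1.7 and~4.5.4
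of~\cite{Gir17}.

\section*{Conclusion and perspectives}
The product of $\M$ enters the bar complex of $\NC\M$ only through the sets
$\Fac(x)$, and Koszulity only requires these sets to be nonempty. This
explains why the result holds without associativity, cancellation, or
finiteness.

Two directions seem worth pursuing. First, Lemma~\ref{lem:cuts} has an
evident analogue for cliques with crossings, in which $D$ must cross no
solid diagonal. A substitute for Lemma~\ref{lem:fan} in that setting would
give access to the bar homology of $\Cli\M$. Second, in a suboperad
generated by only some triangles, the factorizations on different diagonals
are in general no longer independent, and~\cite{Gir17} contains an example
which is not quadratic. One may ask for which sets of triangles a
decomposition like~\eqref{equ:tensor} survives.

\end{document}
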